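# $N$-Wave Equations with $\mathbb Z_2$ and $\mathbb Z_2\times\mathbb Z_2$ Reductions: Generic Regularity, Stable Blow-Up and Nonsingular Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$-wave equations on a simple Lie algebra with the canonical $\mathbb Z_2$ reduction, with a second $\mathbb Z_2$ reduction, and with both. For every choice of signs we decide whether the solutions are always global, generically global, or subject to stable blow-up. The middle case occurs for the real forms $\mathfrak{so}(2r,1)$, $\mathfrak{sp}(p,q)$ and $\mathfrak f_{4(-20)}$. These systems contain explosive triads and have no positive Manley–Rowe integral, yet generic data of arbitrary size never blow up. Under both reductions this property survives exactly for $\mathfrak{so}(2r,1)$, $r\ge3$, and $\mathfrak f_{4(-20)}$. For the Lorentz algebras we also show that almost every multisoliton obtained by rank-one dressing is nonsingular. For $r\ge3$ this includes doublets and quadruplets.

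## 1 Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r\ge2$, with Cartan subalgebra $\mathfrak h$ and root system $\Delta$. The associated $N$-wave equation is

$$i[J,Q_t]-i[I,Q_x]+[[I,Q],[J,Q]]=0,\qquad Q=\sum_{\alpha\in\Delta}Q_\alpha(x,t)E_\alpha. \tag{1.1}$$

Here $I,J\in\mathfrak h$ are real and $J$ is regular. A root is positive if $\alpha(J)>0$. The wave $Q_\alpha$ travels with velocity $c_\alpha=-\alpha(I)/\alpha(J)$. We assume throughout that every triad interacts:

$$c_\alpha\ne c_\beta\quad\text{whenever}\quad\alpha+\beta\in\Delta. \tag{1.2}$$

For $\mathbf B_2$ this says that $J_1I_2-J_2I_1\neq0$.

Gerdjikov, Kostov and Valchev [1] constructed solitons of (1.1) on the orthogonal algebras under three reductions in the sense of Mikhailov [2]. The *canonical* reduction is

$$Q_{-\alpha}=-\varepsilon_\alpha Q_\alpha^*,\qquad \varepsilon_\alpha=\pm1,\qquad\varepsilon_{\alpha+\beta}=\varepsilon_\alpha\varepsilon_\beta .$$

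It confines $Q$ to a real form of $\mathfrak g$. The *second* reduction is $Q_{-\alpha}=Q_\alpha$. The $\mathbb Z_2\times\mathbb Z_2$ reduction imposes both. A root is compact if $\varepsilon_\alpha=1$. We call two positive noncompact roots an *explosive pair* if their sum is a root.

The solitons of [1] are fractions, and their denominators are shown there to be positive in the compact case. The same restriction appears in [3]. Brander [4] proved that dressing is global for all compact real forms, and noted that the underlying factorization fails for noncompact ones. Terng and Uhlenbeck [5, Section 11] found singular solutions in the noncompact case and pointed out that its solitons are not well understood. For three waves, an explosive pair produces the classical explosive instability [6, 7]. One might therefore expect every system with an explosive pair to behave in that way.

This paper has two purposes. The first is to determine exactly when this expectation fails. Initial data are taken in $C^\infty(\mathbb R)$ or in the Schwartz space, and obey the imposed reductions. We distinguish three kinds of behaviour.

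- **Global:** all data give smooth solutions on $\mathbb R^2$.
- **Generically global:** a dense $G_\delta$ set of data does so, but some data blow up in finite time.
- **Stable blow-up:** a nonempty open set of data blows up in finite time.

**Theorem 1.** *Under (1.2), the following table gives the behaviour of (1.1) for every choice of signs. With the second reduction alone there is always stable blow-up.*

| Signs | Canonical $\mathbb Z_2$ | $\mathbb Z_2\times\mathbb Z_2$ |
|---|---|---|
| no explosive pair | global | global |
| $\mathfrak{so}(2r,1)$, $r\ge3$, or $\mathfrak f_{4(-20)}$ | generically global | generically global |
| $\mathfrak{sp}(p,q)$, $p,q\ge1$, including $\mathfrak{sp}(1,1)\simeq\mathfrak{so}(4,1)$ | generically global | stable blow-up |
| an explosive pair and a noncompact long root | stable blow-up | stable blow-up |

In simply laced algebras all roots count as long. The first row is the familiar energy argument (compare [8]), and is included for completeness. To my knowledge, generic regularity in the presence of explosive pairs, and the resulting classification, are new.

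The second purpose is to extend the regularity of the solitons of [1] to a noncompact form.

**Theorem 2.** *Take any smooth solution on $\mathbb R^2$ with real form $\mathfrak{so}(2r,1)$, and prescribe a nonreal eigenvalue. For almost every polarization vector, the rank-one dressed solution is smooth on $\mathbb R^2$. This holds for $r\ge2$ under the canonical reduction, and for doublets and quadruplets with $r\ge3$ under both reductions. It fails for doublets when $r=2$.*

By iteration, almost every multisoliton built from these factors is nonsingular in the stated ranges of $r$.

Several tools are borrowed. We use the $\bar\partial$ dressing of Zakharov and Manakov [9], the analytic solutions of Beals and Coifman [10], and the stratification of $\bar\partial$ operators by bundle type of Atiyah and Bott [11]. Nilpotent dressing factors for noncompact forms were used by Goertsches [12]. Real bundles on the projective line are related to loop groups in [13].

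## 2 General formalism

### 2.1 Lax pair, reductions and the Cauchy problem

Equation (1.1) is the compatibility condition of

$$\psi_x=(A_0+\lambda A_1)\psi,\qquad\psi_t=(B_0+\lambda B_1)\psi,$$
$$A_0=i[J,Q],\qquad A_1=-iJ,\qquad B_0=i[I,Q],\qquad B_1=-iI.$$

Let $G\subset GL(\mathfrak g)$ be the adjoint group, and write $g\cdot X$ for its action. We identify $X\in\mathfrak g$ with $\operatorname{ad}X$ in matrix products. The projection of $X$ to the root spaces is $X^{\rm off}$.

Choose a Chevalley basis with $E_\alpha^T=E_{-\alpha}$ and $H_\alpha=[E_\alpha,E_{-\alpha}]$. Let $K_1$ be the element of the Cartan subgroup acting on $E_\alpha$ by $\varepsilon_\alpha$, and put

$$\sigma(X)=-K_1X^\dagger K_1^{-1},\qquad\vartheta(X)=-X^T.$$

The reductions are $\sigma Q=Q$ and $\vartheta Q=-Q$. They act on the spectral parameter by $\lambda\mapsto\bar\lambda$ and $\lambda\mapsto-\lambda$. The imposed ones generate the reduction group $G_R$.

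We call $X\in\mathfrak g$ *admissible* if it satisfies the imposed conditions among $\sigma X=X$, $\vartheta X=-X$. We call it *even* if it satisfies those among $\sigma X=X$, $\vartheta X=X$. Thus $Q,A_1,B_1$ are admissible, while $A_0,B_0$ are even.

**Remark.** Any involution equal to $-1$ on $\mathfrak h$ differs from $\vartheta$ by an element of the Cartan subgroup. Conjugation by a square root of that element removes the difference and preserves (1.1). If the involution commutes with $\sigma$, this conjugation preserves $\sigma$ too. So the matrix $K_2$ of [1] may be taken to be the identity. Likewise, the signs $\varepsilon_\alpha$ determine $\sigma$ up to Cartan conjugation.

In components, (1.1) is the semilinear hyperbolic system

$$(\partial_t+c_\gamma\partial_x)Q_\gamma=\sum_{\alpha+\beta=\gamma}C_{\alpha\beta}Q_\alpha Q_\beta. \tag{2.1}$$

Fix $c_0>\max|c_\alpha|$ and let $D_n=\{|x|+c_0|t|\le n\}$. Integration along characteristics gives the following standard facts. A solution on $D_n$ is determined by its data on $[-n,n]$. It is smooth if the data are, and it can be continued as long as it stays bounded. The set $\mathcal U_n$ of data whose solution exists on $D_n$ is open for the uniform norm on $[-n,n]$, and the solution depends continuously on the data in that norm. The global data form the set $\bigcap_n\mathcal U_n$.

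### 2.2 Dressing by a nilpotent pole

Let $Q$ solve (1.1). Suppose that an admissible function $\eta$ with $(\operatorname{ad}\eta)^3=0$ satisfies

$$\eta_x=[A_0,\eta]-\tfrac12[\eta,[\eta,A_1]],\qquad\eta_t=[B_0,\eta]-\tfrac12[\eta,[\eta,B_1]]. \tag{2.2}$$

Apply the gauge transformation $\exp(\eta/\lambda)$. The coefficient of $\lambda^{-1}$ vanishes by (2.2). The higher poles cancel because $[\eta,\eta_x]=-(\operatorname{ad}\eta)^2A_0$, and similarly for $t$. What remains is $A_0'=A_0+[\eta,A_1]$ and $B_0'=B_0+[\eta,B_1]$. Hence $Q'=Q+\eta^{\rm off}$ is again a solution. In terms of the new potential, the first equation in (2.2) reads

$$\eta_x=\big[A_0'-\tfrac12[\eta,A_1],\,\eta\big]. \tag{2.3}$$

To solve (2.2), let $H$ be the neutral element of an $\mathfrak{sl}_2$-triple. Assume that $H$ is even and that its eigenspace decomposition is $\mathfrak g=\bigoplus_{|j|\le2}\mathfrak g_j$.

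Call $\tau\in\mathfrak g_{-2}$ *invertible* if $[\tau^{-1},\tau]=H$ for some $\tau^{-1}\in\mathfrak g_2$. By $\mathfrak{sl}_2$ theory, such elements form an open set, and $\tau^{-1}$ is unique and depends smoothly on $\tau$. It is admissible when $\tau$ is. Differentiating $[\tau^{-1},\tau]=H$ and applying $\operatorname{ad}\tau^{-1}$ gives

$$d(\tau^{-1})=\tfrac12(\operatorname{ad}\tau^{-1})^2\,d\tau .$$

Let $\varphi$ be the fundamental solution at $\lambda=0$ with $\varphi(0,0)=1$. Define $\tau$ by

$$d\tau=-\big(\varphi^{-1}\cdot(A_1\,dx+B_1\,dt)\big)_{-2}. \tag{2.4}$$

The right-hand side is closed because $[B_0,A_1]=[A_0,B_1]$. Since $(\operatorname{ad}\tau^{-1})^2$ kills $\mathfrak g_j$ for $j>-2$, the function $\eta=\varphi\cdot\tau^{-1}$ solves (2.2) wherever $\tau$ is invertible.

Let $\mathfrak m$ be the real space of admissible elements of $\mathfrak g_{-2}$, and put

$$\Lambda(x,t)=i(xJ+tI)_{-2}\in\mathfrak m .$$

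**Proposition 1.** *Suppose that every nonzero element of $\mathfrak m$ is invertible and that $\Lambda$ is onto $\mathfrak m$. Suppose also that either $\dim\mathfrak m=2$, or $\dim\mathfrak m=1$ and $\Lambda(1,0)=0$. Then there is stable blow-up.*

*Proof.* Dress the vacuum using $\tau_*=\Lambda(x,t-1)$. This gives a solution $Q_*=\eta_*^{\rm off}$ that is smooth for $t<1$. Choose $n$ so that $D_n$ contains the disc of radius $1/2$ about $(0,1)$. Let $Q_{\rm in}$ be any datum uniformly close to $Q_*(\cdot,0)$ on $[-n,n]$. Such data can be compactly supported.

Solve the ordinary differential equation (2.3) with $A_0'=i[J,Q_{\rm in}]$ and $\eta(0)=\eta_*(0,0)$. The solution exists on $[-n,n]$ and is close to $\eta_*(\cdot,0)$. It is admissible and stays in one adjoint orbit. The datum $Q_{\rm in}-\eta^{\rm off}$ is small, so it generates a small solution $Q^0$ on $D_n$.

Form $\tau$ from $Q^0$ by (2.4), with $\tau(0,0)=\tau_*(0,0)$. Then $\tau$ is uniformly close to $\tau_*$. At $t=0$, the functions $\eta$ and $\varphi\cdot\tau^{-1}$ solve the same equation (2.2) with the same initial value. We may therefore extend $\eta$ as $\varphi\cdot\tau^{-1}$, and $Q^0+\eta^{\rm off}$ is a solution with datum $Q_{\rm in}$.

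The function $\tau$ has a zero in the disc, by the intermediate value theorem if $\dim\mathfrak m=1$ and by a winding number argument if $\dim\mathfrak m=2$. Let $t_*>0$ be the first positive time at which $\tau$ vanishes in $D_n$.

Suppose that the solution with datum $Q_{\rm in}$ existed up to and including $t_*$. Let $\psi$ and $\psi^0$ be the fundamental solutions at $\lambda=1$ for this solution and for $Q^0$, normalized at the origin. For $0\le t<t_*$,

$$e^{\eta(x,t)}=\psi(x,t)\,e^{\eta(0,0)}\,\psi^0(x,t)^{-1}. \tag{2.5}$$

So $e^\eta$ would be bounded, and so would its logarithm $\eta$, which is a polynomial in $e^\eta$. But $[\tau^{-1},\tau]=H$ forces $\tau^{-1}$ to be unbounded near a zero of $\tau$. ∎

### 2.3 The $\bar\partial$ problem

Let $\mathcal A$ be the real space of Schwartz functions $a:\mathbb C\to\mathfrak g$ supported in a horizontal strip. We require $\sigma a(\bar\lambda)=a(\lambda)$ and $\vartheta a(-\lambda)=-a(\lambda)$ whenever the corresponding reduction is imposed. Put

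$$z=xJ+tI,\qquad a^{x,t}=e^{-i\lambda z}\cdot a .$$

The form $a^{x,t}d\bar\lambda$ is smooth on $\mathbb P^1$ and vanishes to infinite order at $\infty$. The operator

$$\mathcal D=\bar\partial+\operatorname{ad}(a^{x,t})\,d\bar\lambda$$

defines a holomorphic structure on the topologically trivial $G$-bundle. Let $\mathcal E$ be its adjoint bundle. The group $G_R$ acts on sections and commutes with $\mathcal D$.

By Grothendieck's theorem [14], the $G$-bundle is induced by a dominant cocharacter $\varpi$. Thus, as a bundle of Lie algebras,

$$\mathcal E\simeq(\mathfrak h\otimes\mathcal O)\oplus\bigoplus_{\alpha\in\Delta}\mathcal O(\alpha(\varpi)). \tag{2.6}$$

Topological triviality puts $\varpi$ in the coroot lattice. A nonzero $\varpi$ is therefore not minuscule, so $\alpha_{\max}(\varpi)\ge2$. Consequently the bundle is trivial if and only if $H^1(\mathcal E)=\operatorname{coker}\mathcal D$ vanishes. This is an open condition.

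When the bundle is trivial, there is a unique $G$-valued solution of

$$\partial_{\bar\lambda}m=m\,a^{x,t},\qquad m=1+m_1/\lambda+O(|\lambda|^{-2}). \tag{2.7}$$

The linear operator in (2.7) is then invertible on functions vanishing at $\infty$. Hence $m$ depends smoothly on $x$, $t$ and any further parameters in $a$.

For $\psi=me^{-i\lambda z}$ we have $\psi^{-1}\partial_{\bar\lambda}\psi=a$, so $\psi_x\psi^{-1}$ and $\psi_t\psi^{-1}$ are entire. By Liouville's theorem they are the Lax matrices of $Q=m_1^{\rm off}$. Thus $Q$ solves (1.1). It obeys the reductions by uniqueness of $m$.

**Lemma.** *For every smooth compactly supported $Q_{\rm in}$ there is $a\in\mathcal A$ whose bundles are trivial at $t=0$ and for which $Q(x,0)=Q_{\rm in}(x)$.*

*Proof.* Translate the support into an interval $(0,\ell)$. For $m=\psi e^{i\lambda Jx}$, the linear problem is

$$m_x=-i\lambda[J,m]+A_0m. \tag{2.8}$$

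It has a formal solution $\exp\sum_{k\ge1}Y_k(x)\lambda^{-k}$ with $Y_k\in\mathfrak g$ and $Y_k=0$ for $x\le0$. Indeed, the coefficient of $\lambda^{-k}$ determines $Y_{k+1}^{\rm off}$ algebraically and the Cartan part of $Y_k$ by quadrature. For $x\ge\ell$, the $Y_k$ are constant elements of $\mathfrak h$.

Truncate the exponent at $k=j+1$, call the result $\hat m$, and put $m=\hat m\xi$. Then

$$\xi_x=-i\lambda[J,\xi]+\mathcal R\xi,$$

where $\mathcal R$ is $\mathfrak g$-valued, supported in $[0,\ell]$, and $O(|\lambda|^{-j})$.

Let $\lambda$ be nonreal. Consider the component of $\xi-1$ on which $[J,\cdot\,]$ has eigenvalue $\kappa$. Integrate it from $-\infty$ if $\kappa\operatorname{Im}\lambda\le0$, and from $+\infty$ otherwise. All exponential kernels are bounded by one. For large $|\lambda|$ the Neumann series converges and gives $\xi=1+O(|\lambda|^{-j})$.

We obtain the unique bounded solution $m^\pm$ of (2.8) that tends to $1$ as $x\to-\infty$. It is independent of $j$, inherits the reductions, and is holomorphic for $\pm\operatorname{Im}\lambda>0$, $|\lambda|>R$.

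It also takes values in $G$. Let $C$ be the structure tensor of $\mathfrak g$. Then $C'=\xi^{-1}\cdot C$ is a bounded solution of $C'_x=-i\lambda J\cdot C'$ with limit $C$ at $-\infty$. Hence $C'=C$, so $\xi$ is an automorphism close to the identity.

In particular, $S(\lambda)=m^\pm(0,\lambda)$ equals $1+O(|\lambda|^{-j})$ for every $j$. Enlarge $R$ so that $\log S$ is defined. Choose a smooth even function $\chi$ that vanishes on $[-R-1,R+1]$ and equals $1$ outside $[-R-2,R+2]$. Put

$$\tilde S=\exp\big(\chi(\operatorname{Im}\lambda)\log S\big),\qquad a=\tilde S^{-1}\partial_{\bar\lambda}\tilde S .$$

Cauchy's estimates show that $a\in\mathcal A$.

Let $\psi(x,\lambda)$ be the entire fundamental solution with $\psi(0,\lambda)=1$. Then $m=\psi\tilde Se^{i\lambda Jx}$ solves the differential equation in (2.7) at $t=0$. It equals $m^\pm$ for $|\operatorname{Im}\lambda|\ge R+2$. In the remaining strip, integrating every component of $\xi$ from $0$ gives $\psi e^{i\lambda Jx}=1+O(1/\lambda)$. Hence $m\to1$ as $\lambda\to\infty$, and $m$ trivializes the bundle. Since $m$ satisfies (2.8), the recovered potential is $Q_{\rm in}$. ∎

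The decisive quantity is

$$d(\mathcal E)=\dim_{\mathbb R}H^1(\mathcal E)^{G_R}.$$

**Proposition 2.** *Suppose that $d(\mathcal E)\ge3$ for every nontrivial bundle arising from $\mathcal A$. Then the global data form a dense $G_\delta$ set.*

*Proof.* By Baire's theorem it suffices to show that each $\mathcal U_n$ is dense. Given a datum, cut it off outside $[-n-1,n+1]$ and take $a$ from the Lemma.

The elliptic operator $\mathcal D$ is Fredholm from $W^{1,2}$ to $L^2$. Compactly supported forms are dense in $L^2$. Averaging over $G_R$, we see that at each $(x,t)$ finitely many compactly supported $b\in\mathcal A$ give classes $[b^{x,t}d\bar\lambda]$ spanning $H^1(\mathcal E)^{G_R}$.

This spanning property is open. By compactness, one finite-dimensional space $\mathcal W$ of such $b$ has it for every operator $\mathcal D_y$ built from $(a+b)^{x,t}$. Here $y=(b,x,t)$, with $b\in\mathcal W$ small and $(x,t)$ near $D_n$.

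For $j\ge1$ let $Z_j=\{y:\dim\operatorname{coker}\mathcal D_y=j\}$, and take $y_0\in Z_j$ with bundle $\mathcal E$. Lyapunov–Schmidt reduction gives a smooth map

$$M(y)\in\operatorname{Hom}\big(H^0(\mathcal E),H^1(\mathcal E)\big)$$

whose zero set near $y_0$ is $Z_j$. Its derivative in the direction $b\in\mathcal W$ sends a section $s$ to the class of $[b^{x,t},s]\,d\bar\lambda$.

Take $s=\varpi$, viewed as a holomorphic section through (2.6). The operator $\operatorname{ad}\varpi$ is invertible on

$$H^1(\mathcal E)=\bigoplus_{\alpha(\varpi)\le-2}H^1\big(\mathcal O(\alpha(\varpi))\big).$$

Hence $dM$ has real rank at least $d(\mathcal E)\ge3$. So $\bigcup_jZ_j$ is covered by countably many submanifolds of codimension at least three. They have dimension less than $\dim\mathcal W$, so their projections to $\mathcal W$ have measure zero.

For almost every small $b$, therefore, (2.7) gives a smooth solution $Q_b$ near $D_n$. As $b\to0$, its initial value tends to the given datum in $C^\infty$ on a fixed neighbourhood of $[-n,n]$. Multiply the difference by a fixed cutoff equal to $1$ on $[-n,n]$, and add it to the original datum. This gives an arbitrarily close element of $\mathcal U_n$. ∎

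We finish with a lower bound for $d(\mathcal E)$ when $\sigma$ is imposed. Let $\varpi\ne0$, and let $\mathcal N\subset\mathcal E$ be the sum of the summands of maximal degree $k=\alpha_{\max}(\varpi)\ge2$. This subbundle is canonical. Its fibre $\mathfrak n\subset\mathfrak g$ at $\lambda=\infty$ is therefore $G_R$-stable. The same holds for the parabolic subalgebra $\mathfrak q$ given by the fibre of the summands of nonnegative degree.

Serre duality and the Killing form give

$$H^1(\mathcal E)^*=H^0(\mathcal E\otimes\Omega^1)\supset H^0(\mathcal N\otimes\Omega^1).$$

The last space maps onto $\mathfrak n\otimes d(1/\lambda)$ by evaluation at $\infty$, since $k\ge2$. The involution $\sigma$ is antilinear, and $d(1/\lambda)$ is odd under $\lambda\mapsto-\lambda$. Writing $\mathfrak n_-=\{X\in\mathfrak n:\vartheta X=-X\}$, we obtain

$$d(\mathcal E)\ge\dim_{\mathbb C}\mathfrak n\quad\text{for }\mathbb Z_2,\qquad d(\mathcal E)\ge\dim_{\mathbb C}\mathfrak n_-\quad\text{for }\mathbb Z_2\times\mathbb Z_2. \tag{2.9}$$

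## 3 $N$-wave equations with a $\mathbb Z_2$ reduction

### 3.1 Systems without explosive pairs

Let $H_0\in\mathfrak h$ be real. Pair (1.1) with $[H_0,Q]$ using the Killing form $\langle\cdot,\cdot\rangle$. After antisymmetrization, each cubic term contains the determinant of the values of three roots on $I,J,H_0$. These roots sum to zero, so the determinant vanishes. We obtain the Manley–Rowe integrals

$$\sum_{\alpha>0}\langle E_\alpha,E_{-\alpha}\rangle\,\varepsilon_\alpha\,\alpha(J)\,\alpha(H_0)\int|Q_\alpha|^2dx. \tag{3.1}$$

If there is an explosive pair, none of them is positive definite.

Otherwise, the set $\{\varepsilon_\alpha\alpha:\alpha>0\}$ is closed under those sums that are roots. It contains exactly one of each pair $\pm\alpha$, so it is a positive system [15, VI, §1.7]. Hence some integral (3.1) controls $\|Q\|_{L^2}$.

By finite propagation speed we may assume compact support. On a time interval $[t_0,t_0+T]$, let $f_\gamma$ be the right-hand side of (2.1), and put

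$$P_\gamma(y)=|Q_\gamma(y+c_\gamma t_0,t_0)|+\int_{t_0}^{t_0+T}|f_\gamma(y+c_\gamma t,t)|\,dt,\qquad X=\sum_\gamma\|P_\gamma\|_{L^2}.$$

Then $|Q_\gamma(x,t)|\le P_\gamma(x-c_\gamma t)$. By (1.2), each product in (2.1) satisfies $\|Q_\alpha Q_\beta\|_{L^2_{x,t}}\le CX^2$. Therefore

$$X\le C\|Q(t_0)\|_{L^2}+CT^{1/2}X^2.$$

By continuity in $T$, this bounds $X$ on intervals of a fixed length.

Both $c_\alpha$ and $c_\beta$ differ from $c_{\alpha+\beta}$. Cauchy–Schwarz along characteristics thus gives $\|Q(t)\|_\infty\le\|Q(t_0)\|_\infty+CX^2$. This proves the first row of Theorem 1.

### 3.2 Systems with an explosive pair and a noncompact long root

We first show that some noncompact long root $\alpha>0$ and some compact root $\beta$ satisfy $s_\beta\alpha<0$, where $s_\beta$ is the reflection in $\beta$.

Suppose not. Then the set $\Sigma$ of positive noncompact long roots is stable under the group $W_0$ generated by the compact reflections. Its sum is nonzero and orthogonal to all compact roots. So the fixed algebra $\mathfrak k$ of $K_1$ has a nontrivial centre.

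In this Hermitian case, the noncompact root spaces form two abelian irreducible $\mathfrak k$-modules with opposite weights [16]. One of them has a weight in $\Sigma$. This weight is long, hence extremal. All weights of that module therefore lie in the convex hull of its $W_0$-orbit, and are positive. Thus all positive noncompact root vectors commute, which contradicts the existence of an explosive pair.

For such $\alpha$ and $\beta$, consider the triple

$$e=\tfrac12(E_\alpha+E_{-\alpha}+iH_\alpha),\qquad h=i(E_\alpha-E_{-\alpha}),\qquad f=\tfrac12(E_\alpha+E_{-\alpha}-iH_\alpha).$$

Conjugate it by $k_s=\exp s(E_\beta-E_{-\beta})$ with $s$ real. This element commutes with $\sigma$ and $\vartheta$. So $H=k_s\cdot h$ is even and $k_s\cdot f$ is admissible, with or without the second reduction. Since $\alpha$ is long, the grading has $|j|\le2$ and $\mathfrak g_{-2}=\mathbb C\,k_s\cdot f$.

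For $Y\in\mathfrak h$, the component $Y_{-2}$ is proportional to $\langle k_{-s}\cdot Y,e\rangle$. The Cartan part of $k_{-s}\cdot Y$ is $Y-\sin^2\!s\;\beta(Y)H_\beta$, and the remainder is orthogonal to $e$. Hence, with a nonzero constant $C$,

$$\Lambda(x,t)=C\,\omega(xJ+tI)\,k_s\cdot f,\qquad\omega=\cos^2\!s\;\alpha+\sin^2\!s\;s_\beta\alpha. \tag{3.2}$$

Choose $s$ with $\omega(J)=0$. The roots $\alpha,\beta$ are independent and not orthogonal, so (1.2) gives $c_\alpha\ne c_\beta$. As $\omega\ne0$ lies in their span, $\omega(I)\ne0$. Proposition 1 applies with $\dim\mathfrak m=1$. This proves the last row of Theorem 1 in both columns.

### 3.3 Systems whose long roots are all compact

In the remaining case, all long roots are compact and some short root is not. Inspection of the root lattices gives three possibilities:

- $\mathbf B_r$ with every short root noncompact, giving $\mathfrak{so}(2r,1)$;
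- $\mathbf C_r$ with $\varepsilon_{e_i\pm e_j}=s_is_j$ and the signs $s_i$ not all equal, giving $\mathfrak{sp}(p,q)$;
- $\mathbf F_4$ with one of three Weyl-conjugate characters, giving $\mathfrak f_{4(-20)}$.

There is no such character for $\mathbf G_2$. In each case, a noncompact short root lies in a $\mathbf B_2$ subalgebra $\mathfrak s$ with real form $\mathfrak{so}(4,1)$. The two positive short roots of $\mathfrak s$ form an explosive pair.

We use a theorem stated by Brylinski and proved by Okuda [17, Theorem 1.2]. It implies that none of these real forms meets the minimal nilpotent orbit $G\cdot E_{\alpha_{\max}}$.

Up to conjugation, the space $\mathfrak n$ in (2.9) is the top eigenspace of $\operatorname{ad}\varpi$. Suppose that $\dim\mathfrak n\le2$. Then it is spanned by $E_{\alpha_{\max}}$, or by this vector and $E_{\alpha_{\max}-\alpha_i}$ for a simple root $\alpha_i$. In the latter case it is the standard module of the $SL_2$ attached to $\alpha_i$.

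In either case, every nonzero vector of $\mathfrak n$ belongs to the minimal orbit. But $\mathfrak n$ is $\sigma$-stable, so it contains a nonzero real vector. This is a contradiction. Hence $d(\mathcal E)\ge3$, and Proposition 2 shows that generic data are global.

To exhibit blow-up, we realize $\mathfrak{so}(2r,1)$ in an orthogonal basis $u_0,u_1,\dots,u_r,v_1,\dots,v_r$. Here $(u_0,u_0)=-1$, and the other basis vectors have square $1$. Write

$$(y\wedge y')y''=y\,(y',y'')-y'(y,y''),\qquad iJ=\sum_kJ_k\,u_k\wedge v_k,$$

and similarly for $I$. Then $\sigma$ is complex conjugation. The involution $\vartheta$ is conjugation by the matrix $P$ that equals $1$ on $V_+=\operatorname{span}(u_k)$ and $-1$ on $V_-=\operatorname{span}(v_k)$.

Take $r=2$ and impose both reductions. Put

$$u=(u_1+u_2)/\sqrt2,\qquad\ell_\pm=u_0\pm u,\qquad H=2u_0\wedge u.$$

Then $\mathfrak g_{\pm2}=\ell_\pm\wedge\{u_0,u\}^\perp$. For $y\perp u_0,u$ we have $[\ell_+\wedge y,\ell_-\wedge y]=(y,y)H$. The space $\mathfrak m$ consists of the elements $\ell_-\wedge y$ with real $y\in V_-$, so its nonzero elements are invertible. Finally,

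$$\Lambda(x,t)=-\frac1{2\sqrt2}\,\ell_-\wedge(z_1v_1+z_2v_2),\qquad z_k=J_kx+I_kt. \tag{3.3}$$

This map is bijective by (1.2). Proposition 1 gives blowing-up solutions with values in $\mathfrak s$. They are also solutions on $\mathfrak g$. This completes the canonical column of Theorem 1.

For the four-wave system of [1], with $J_1>J_2>0$ and $K_1=\operatorname{diag}(s_1,s_2,1,s_2,s_1)$, the result is as follows. The system is global if $s_2=1$. It has stable blow-up if $(s_1,s_2)=(1,-1)$. It is generically global if $s_1=s_2=-1$.

### 3.4 Solitons for the Lorentz algebras

Let $\lambda^+=\mu+i\nu$ with $\nu\neq0$. Take an isotropic polarization vector $f\in\mathbb C^{2r+1}$, and set $F=\psi(x,t,\lambda^+)f$. In our basis, the rank-one dressing factor of [1], which goes back to Zakharov and Mikhailov [18], is

$$g=1+(c-1)\frac{F(\bar F,\cdot\,)}{\delta}+(c^{-1}-1)\frac{\bar F(F,\cdot\,)}{\delta},\qquad c=\frac{\lambda-\lambda^+}{\lambda-\overline{\lambda^+}},\qquad\delta=(F,\bar F). \tag{3.4}$$

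Wherever $\delta\ne0$, it produces the smooth solution

$$Q'=Q+\frac{2i\nu}{\delta}(\bar F\wedge F)^{\rm off}.$$

Isotropy says that $\operatorname{Re}F$ and $\operatorname{Im}F$ are orthogonal and have the same square $\delta/2$. In Lorentz signature this forces $\delta\ge0$. Equality holds exactly when $F$ is a multiple of a real null vector.

The projective quadric of isotropic vectors has real dimension $4r-2$. The set $\mathcal B$ on which $\delta=0$ is a sphere of dimension $2r-1$. The singular polarizations form the image of

$$\mathbb R^2\times\mathcal B\ni(x,t,[F])\longmapsto[\psi(x,t,\lambda^+)^{-1}F]. \tag{3.5}$$

This image has measure zero, since $2r+1<4r-2$ for $r\ge2$. This proves the canonical case of Theorem 2.

For one soliton the criterion is explicit. Put $w_{\pm k}=(u_k\pm iv_k)/\sqrt2$ and write $f=f_0u_0+\sum_k(f_kw_k+f_{-k}w_{-k})$. Isotropy reads $f_0^2=2\sum_k f_kf_{-k}$. With $\psi=e^{-i\lambda z}$ we find

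$$\delta=\sum_{k=1}^r\big(|f_k|e^{\nu z_k}-|f_{-k}|e^{-\nu z_k}\big)^2+2\Big(\sum_k|f_kf_{-k}|-\Big|\sum_kf_kf_{-k}\Big|\Big). \tag{3.6}$$

The last term is constant. It is positive unless all nonzero products $f_kf_{-k}$ have the same argument. When it is positive, the soliton is smooth and bounded, because the Euclidean norm of $F$ satisfies $|F|^2=\delta+2|f_0|^2$.

### 3.5 The second $\mathbb Z_2$ reduction

Suppose that only $\vartheta$ is imposed. Repeat the construction leading to (3.2) with any long root $\alpha$ and any root $\beta$ that is neither proportional nor orthogonal to it. Now $s$ may be complex, and $\mathfrak m=\mathbb C\,k_s\cdot f$ has real dimension two.

By (1.2), the ratio $\omega(I)/\omega(J)$ is a nonconstant Möbius function of $\sin^2s$. Choose $s$ so that it is finite and nonreal. Then $\Lambda$ is bijective, and Proposition 1 gives stable blow-up.

## 4 $N$-wave equations with a $\mathbb Z_2\times\mathbb Z_2$ reduction and their solitons

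### 4.1 The Cauchy problem

Only the two middle rows of Theorem 1 remain. Blowing-up solutions that obey both reductions were found in Section 3.3.

For $\mathfrak{sp}(p,q)$, the element $H$ of Section 3.3 is conjugate in $\mathfrak s$ to the coroot of a short root $e_i-e_j$. The only roots of $\mathbf C_r$ taking the value $2$ on this coroot are $e_i-e_j$, $2e_i$ and $-2e_j$, and none takes a larger value. All three belong to $\mathfrak s$. Hence $\mathfrak m$ and $\Lambda$ are the same in $\mathfrak g$ as in $\mathfrak s$. Proposition 1 gives stable blow-up in the full system.

For $\mathfrak{so}(2r,1)$, a proper $\sigma$-stable parabolic $\mathfrak q$ is the stabilizer of a real null line $L$. Then $\mathfrak n=L\wedge L^\perp$. Stability under $\vartheta$ puts $L$ in an eigenspace of $P$. The real points of $V_-$ form a definite space, so $L\subset V_+$. Consequently $\mathfrak n_-=L\wedge V_-$ and $d(\mathcal E)\ge r$. Proposition 2 applies when $r\ge3$.

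The form $\mathfrak f_{4(-20)}$ also has real rank one. Its proper real parabolics are conjugate, with semisimple Levi part of type $\mathbf B_3$. For a Cartan subalgebra in $\mathfrak q$ and suitable coordinates, $\mathfrak n$ has the seven roots $e_1$ and $e_1\pm e_j$, $j=2,3,4$.

The involution $\vartheta$ is inner and normalizes $\mathfrak q$. So it lies in a maximal torus of the parabolic subgroup. For this torus it acts on root vectors by a character $\epsilon$ with values $\pm1$. Since $\frac12(e_1+e_2+e_3+e_4)$ is a root, $\prod_j\epsilon(e_j)=1$.

The four signs cannot all agree. If they did, $\vartheta$ would fix all long root vectors, and its $(-1)$-eigenspace would have dimension at most $24$. That dimension is $28$. Hence exactly two signs are negative, and $\epsilon(e_1\pm e_j)=-1$ for two values of $j$. Thus $d(\mathcal E)\ge4$, and Proposition 2 applies. Theorem 1 is proved.

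### 4.2 Doublet solitons

Return to $\mathfrak{so}(2r,1)$ and take $\lambda^+=i\nu$. The factor (3.4) respects both reductions if $P\bar f=f$, that is, if $f_0$ and all $f_{\pm k}$ are real. The linear problem preserves this condition.

The polarizations now form a real quadric of dimension $2r-1$. Within it, $\delta$ vanishes exactly on the real null lines of $V_+$, which form a sphere of dimension $r-1$. The image of (3.5) has measure zero when $r+1<2r-1$, that is, for $r\ge3$.

Let $r=2$ and dress the vacuum. If $f_1f_{-1}$ and $f_2f_{-2}$ have opposite signs, (3.6) shows that the doublet is regular.

If both are positive, $\delta$ vanishes at exactly one point of the plane. The residue of $g$ is unbounded there. As in (2.5), a smooth dressed solution would make that residue bounded. So an open set of doublets is singular.

### 4.3 Quadruplet solitons

Let $\mu\nu\ne0$. First dress at $\lambda^+$ with $F$. Then dress at $-\lambda^+$ with

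$$F'=g(-\lambda^+)PF .$$

This vector solves the dressed linear problem, because $\psi(-\lambda)=P\psi(\lambda)P$ for a fundamental solution normalized at the origin.

At the four poles, the product of the two factors has the elementary singularities attached to the lines of $F$, $\bar F$, $PF$ and $P\bar F$. These lines and the normalization at infinity determine the product, by Liouville's theorem. They are permuted by $G_R$, so the product is invariant. It is the four-pole dressing factor of [1].

Write $F=F_++F_-$ with $F_\pm\in V_\pm$, and put $\rho=(F_-,\bar F_-)$. The components of $PF$ along $F$ and $\bar F$ are

$$\frac{\delta-2\rho}{\delta}\qquad\text{and}\qquad-\frac{2(F_-,F_-)}{\delta}.$$

The matrix $g(-\lambda^+)$ multiplies them by $\lambda^+/\mu$ and $\mu/\lambda^+$ respectively. It fixes the orthogonal complement. Hence the second denominator $\delta'=(F',\bar F')$ satisfies

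$$\delta\delta'=\delta^2+\frac{\nu^2}{\mu^2}(\delta-2\rho)^2-\frac{4\nu^2}{|\lambda^+|^2}|(F_-,F_-)|^2 .$$

Completing the square gives

$$\delta\delta'=\frac{\big(|\lambda^+|^2\delta-2\nu^2\rho\big)^2}{\mu^2|\lambda^+|^2}+\frac{4\nu^2}{|\lambda^+|^2}\Big(\rho^2-|(F_-,F_-)|^2\Big). \tag{4.1}$$

Both terms are nonnegative.

Suppose that $\delta>0$ and $\delta'=0$. Then $\rho>0$, and $F_-$ is a multiple of a real vector. Normalize it to be a real unit vector, which leaves $r-1$ parameters. Write $F_+=X+iY$ with $X,Y\in\mathbb R^{r,1}$. Isotropy and the vanishing of the first term of (4.1) give

$$(X,X)=-\frac{\mu^2}{|\lambda^+|^2},\qquad(Y,Y)=\frac{\nu^2}{|\lambda^+|^2},\qquad(X,Y)=0 .$$

Such pairs form a manifold of dimension $2r-1$.

So the set where either denominator vanishes is covered by manifolds of dimension at most $3r-2$. Its image under (3.5) has measure zero when $3r<4r-2$, that is, for $r\ge3$. Theorem 2 is proved.

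## 5 Conclusion

For reductions by elements of the Cartan subgroup and interacting triads, we have determined when the $N$-wave Cauchy problem is global, generically global, or subject to stable blow-up. An explosive pair is exactly what allows some solution to blow up.

Whether the blow-up is stable depends on the codimension of the set where the spectral factorization fails, compared with the two dimensions of space-time. Under the canonical reduction this codimension is at least three when all long roots are compact. The second reduction can lower it. For the Lorentz algebras, the same mechanism appears in the soliton denominators (3.6) and (4.1), which are sums of nonnegative terms.

The results concern singularities at finite times. They give no bound on generic solutions as $t\to\infty$, and do not assert that the set of global data is open. Reductions by Weyl group elements [19] and by outer automorphisms are not covered.
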